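\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\I}{\mathrm{I}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\wX}{\widetilde{X}}
\newcommand{\amb}{\mathrm{amb}}
\newcommand{\fr}[1]{\langle #1\rangle}
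\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\title{Stringy Chow rings and weighted blow ups via rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Kuang, Liu, Webb and Xu on the stringy Chow ring of a quotient by a diagonalizable group over an arbitrary field, and on its finite generation for weighted blow ups. A single rigidity argument identifies both the cyclotomic inertia stack and the stack of degree zero twisted stable maps. For weighted blow ups, all the Chow rings involved are obtained by excision on one smooth $\Gm$-variety.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The stringy Chow ring $A^*_{st}(\cX)$ of Abramovich--Graber--Vistoli \cite{AGV02} is an integral, algebraic form of Chen--Ruan cohomology. Suppose that $\cX=[\wX/G]$ is a tame Deligne--Mumford stack, with $\wX$ a smooth variety and $G$ a diagonalizable group scheme over a field $k$. For toric stacks over $\CC$ the ring was computed in \cite{BCS,JT}. Kuang--Liu--Webb--Xu \cite{KLWX} compute it for every such $\cX$ over every field, and deduce two main theorems: one on extension of the ground field and one on weighted blowups. This article gives a simpler proof of the computation and of both theorems.

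\subsection{Results}
Let $M$ be the character group of $G$ and put $\Gamma=\Hom(M,\QQ/\ZZ)$. By Cartier duality, an element $\zeta\in\Gamma$ of order $r$ is an injective homomorphism $\mu_r\to G$. For a subgroup $H\subset G$ put $\cX^H=[\wX^H/G]$, and write $\wX^\zeta$ and $\cX^\zeta$ when $H$ is the image of $\zeta$. Let $\fr{x}\in[0,1)$ denote the representative of $x\in\QQ/\ZZ$.

\begin{theorem}[{\cite[Section 2]{KLWX}}]\label{thm:product}
We have $A^*_{st}(\cX)=\bigoplus_{\zeta\in\Gamma}A^*(\cX^\zeta)e_\zeta$, with product
\begin{equation}\label{eq:product}
\alpha e_\zeta\star\beta e_\eta=\iota_*\Bigg(\alpha|_{\cX^H}\cdot\beta|_{\cX^H}\cdot\prod_{\fr{\zeta(\theta)}+\fr{\eta(\theta)}>1}c^G_{top}\big((N_{\wX^H/\wX})_\theta\big)\Bigg)e_{\zeta+\eta}.
\end{equation}
Here $H$ is generated by the images of $\zeta$ and $\eta$, the map $\iota:\cX^H\to\cX^{\zeta+\eta}$ is the inclusion, $\theta$ runs over the characters of $H$, and the subscript $\theta$ denotes the summand of weight $\theta$.
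\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1.1, Corollary 2.4.3]{KLWX}}]\label{thm:field}
For a field extension $K/k$, pullback induces a ring homomorphism
\begin{equation}\label{eq:field}
A^*(\cX_K)\otimes_{A^*(\cX)}A^*_{st}(\cX)\to A^*_{st}(\cX_K).
\end{equation}
It is injective (resp.\ surjective) if and only if the map
\begin{equation}\label{eq:fieldH}
A^*_G(\wX_K)\otimes_{A^*_G(\wX)}A^*_G(\wX^H)\to A^*_G(\wX^H_K)
\end{equation}
is so whenever $H$ is the image of some $\zeta\in\Gamma$. In particular, \eqref{eq:field} is an isomorphism if \eqref{eq:fieldH} is an isomorphism for all subgroups $H\subset G$.
\end{theorem}

The Chow rings in \eqref{eq:fieldH} are equivariant, as in \cite[Corollary 2.4.3]{KLWX}. The introduction of \cite{KLWX} omits the subscript $G$ when it quotes that corollary; Remark \ref{rem:equivariant} shows that the subscript is needed.

\begin{theorem}[{\cite[Theorems 1.1.2 and 3.3.5]{KLWX}; Theorem \ref{thm:later} below}]\label{thm:blowup}
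Let $\cX$ be a weighted blowup of $X$ along $Y$ that satisfies Assumption \ref{a2} and has some weight different from $1$. The classes $e_\zeta$ generate $A^*_{st}(\cX)$ as an $A^*(\cX)$-algebra exactly when $A^*(X)\to A^*(Y)$ is surjective. When they do, $A^*_{st}(\cX)$ has the presentation \eqref{eq:presentation}, with finitely many generators.
\end{theorem}

The main work in \cite{KLWX} is to identify the stack of three-pointed, genus zero, degree zero twisted stable maps. The proof there reduces to complete local rings by Artin approximation and passes to a local model of $\cX$. It then treats existence, uniqueness and automorphisms separately, with an induction over infinitesimal thickenings. The inertia stack requires its own argument, and the blowup formula of Arena--Obinna \cite{AO} is a further input.

We work instead over an arbitrary base $S$ from the start. A map $S\times\cC\to\cX$ is a $G$-torsor with an equivariant map to $\wX$. For the sources $\cC$ that concern us, the torsor is a contracted product $P\times^HQ$, where $P$ is a $G$-torsor on $S$ and $Q$ is a fixed proper connected cover of $\cC$. In degree zero each copy of $Q$ maps to a $G$-orbit. Orbits are affine, so $Q$ is contracted, and what remains is a map $P\to\wX^H$. This gives the inertia stack, the moduli stack and their universal families at once. For blowups we compute on the deformation to the weighted normal cone, where the formula of \cite{AO} also follows in a few lines.

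Several ingredients come from earlier work. Describing maps to $B\mu_r$ by torsion line bundles on root stacks is the method of Cadman and Bayer--Cadman \cite{Cad,BC}; it is used in \cite{KLWX} to construct covers, and see also \cite[Section 2]{OW}. The form of the universal family goes back to \cite[Section 6]{BCS}, and the contraction step is the classical rigidity lemma. Our calculation of the obstruction bundle follows \cite[Lemma 2.4.2]{KLWX}, and the nilpotence argument in Section \ref{S:generate} is that of \cite[Lemma 3.3.3]{KLWX}. The presentation of a weighted blowup by the extended Rees algebra is from \cite{QR,Wlo}, and Lemma \ref{lem:chow}(2) is an instance of the patching technique used in \cite{DLPV}. No result of \cite{KLWX} or \cite{AO} is assumed.

\subsection{Conventions and notation}
Diagonalizable groups are finite products of copies of $\Gm$ and groups $\mu_n$, and torsors are taken in the fppf topology. We write $M$ and $\Gamma$ additively, so our $0$, $\zeta+\eta$ and $\fr{\zeta(\theta)}$ are the $1$, $\zeta\eta$ and $\arg\theta(\zeta)$ of \cite{KLWX}. As there, tame stacks are separated. Our moduli stacks are locally of finite presentation, so we test them on connected Noetherian $k$-schemes, always denoted $S$.

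Chow rings have integer coefficients. The ring $A^*([\wX/G])=A^*_G(\wX)$ depends only on the stack and is contravariant for morphisms of smooth quotient stacks \cite{EG}. We freely use excision, homotopy invariance, the projection and self-intersection formulas, and flat base change for proper pushforward \cite{EG,Ful}.

\section{Stringy Chow rings}\label{S:stringy}

Throughout this section $\cX=[\wX/G]$ is as in the introduction. Fixed loci of diagonalizable groups on smooth varieties are smooth \cite[Proposition A.8.10]{CGP}, so each $\cX^H$ is smooth. By tameness it is empty unless $H$ is finite of order invertible in $k$. The integers $r$ and $r_j$ below are therefore taken to be invertible in $k$; the elements of $\Gamma$ of other orders index empty stacks.

\subsection{The ring $A^*_{st}(\cX)$}
Let $\cC$ be a smooth proper Deligne--Mumford stack over $k$. A morphism $f:S\times\cC\to\cX$ has \emph{degree zero} if it sends each geometric fiber $\cC_{\bar s}$ to a point of the coarse space of $\cX$. Since $\cC_{\bar s}$ is reduced, this means that $f_{\bar s}$ factors through $[O/G]$ for a single orbit $O\subset\wX_{\bar s}$. Such an orbit is $G_{\bar s}/F$ for a finite subgroup scheme $F$. Hence
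\begin{equation}\label{eq:orbit}
O\text{ is affine, and every line bundle on }[O/G]=BF\text{ is torsion.}
\end{equation}
Let $\Map_0(\cC,\cX)$ be the stack of representable morphisms of degree zero. The \emph{cyclotomic inertia stack} is $\I_\mu(\cX)=\coprod_r\Map_0(B\mu_r,\cX)$; here the degree condition is automatic.

For $\br=(r_1,r_2,r_3)$, let $p:\cC_\br\to\PP^1$ be the root stack of orders $r_1,r_2,r_3$ at $0,1,\infty$. Its marked gerbes $\Sigma_j$ satisfy $\sO(r_j\Sigma_j)\cong p^*\sO(1)$. In a three-pointed, genus zero, degree zero twisted stable map, the coarse curve is stable, hence uniquely isomorphic to $(\PP^1_S,0,1,\infty)$. A twisted curve without nodes is canonically the root stack of its coarse curve along the markings, and has no nontrivial automorphisms over that curve \cite[Section 4.2]{AGV08}, \cite[Proposition 7.1.1]{ACV}. The stack of these twisted stable maps is therefore
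\[
\cK(\cX)=\coprod_\br\Map_0(\cC_\br,\cX).
\]
Write $\pi$ for its universal curve and $f$ for its universal map.

Fix any $k$-isomorphisms $\Sigma_j\cong B\mu_{r_j}$ under which $\sO(\Sigma_j)$ restricts to the standard character. Restriction to $\Sigma_j$ defines $ev_j:\cK(\cX)\to\I_\mu(\cX)$. Let $\overline{ev}_3$ be $ev_3$ followed by the involution induced by inversion on $\mu_{r_3}$. The \emph{stringy Chow ring} \cite{AGV02}, in the formulation of \cite[Section 2.2]{KLWX}, is the group $A^*(\I_\mu(\cX))$ with the product
\begin{equation}\label{eq:def}
\gamma_1\star\gamma_2=\overline{ev}_{3*}\big(ev_1^*\gamma_1\cdot ev_2^*\gamma_2\cdot c_{top}(R^1\pi_*f^*T_\cX)\big).
\end{equation}
Its grading, which is shifted by the age, will play no role.

\subsection{Maps of degree zero}
In this subsection $\cC$ is a smooth proper Deligne--Mumford stack such that
\begin{equation}\label{eq:hyp}
H^0(\cC,\sO)=k\qquad\text{and}\qquad\Pic(S)\oplus\Pic(\cC)\xrightarrow{\ \sim\ }\Pic(S\times\cC)\quad\text{for all }S.
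\end{equation}
A $G$-torsor on $S\times\cC$ gives a line bundle for each $\theta\in M$. Taking components in $\Pic(\cC)$ defines a homomorphism $M\to\Pic(\cC)$, which we call the \emph{type} of the torsor. The next lemma holds for every diagonalizable group $G$.

\begin{lemma}\label{lem:torsors}
Every homomorphism $\lambda:M\to\Pic(\cC)$ is the type of a $G$-torsor $Q$ on $\cC$. For any such $Q$, the contracted product $P\mapsto P\times^GQ$ is an equivalence from $G$-torsors on $S$ to $G$-torsors of type $\lambda$ on $S\times\cC$.
\end{lemma}

\begin{proof}
We may assume that $G$ is $\Gm$ or $\mu_n$. A torsor is then a line bundle, together with a trivialization of its $n$th power in the second case. This gives the existence of $Q$. Twisting by $Q$ is an autoequivalence that adds $\lambda$ to the type, so for the second claim we may assume that $Q$ is trivial. By \eqref{eq:hyp}, a line bundle whose component in $\Pic(\cC)$ vanishes is pulled back from $S$. Isomorphisms and trivializations descend uniquely, because $\sO_{S\times\cC}$ pushes forward to $\sO_S$.
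\end{proof}

For $\lambda:M\to\Pic(\cC)_{tors}$, let $H_\lambda\subset G$ be the finite subgroup with character group $M/\ker\lambda$. Use the lemma to choose an $H_\lambda$-torsor $Q_\lambda\to\cC$ of type $\lambda$. Call $\lambda$ \emph{faithful} if the automorphism group of each geometric point of $\cC$ acts faithfully on the fiber of $\bigoplus_\theta\lambda(\theta)$, or equivalently if $Q_\lambda$ is an algebraic space. For $H\subset G$, multiplication $G\times H\to G$ induces an action $m:\cX^H\times BH\to\cX^H$.

\begin{proposition}\label{prop:rigid}
There is an isomorphism
\[
\Map_0(\cC,\cX)\cong\coprod_{\lambda:M\to\Pic(\cC)_{tors}\ \mathrm{faithful}}\cX^{H_\lambda}.
\]
On the summand indexed by $\lambda$, with $H=H_\lambda$, the universal map is
\begin{equation}\label{eq:universal}
\cX^H\times\cC\xrightarrow{\ \mathrm{id}\times Q_\lambda\ }\cX^H\times BH\xrightarrow{\ m\ }\cX^H\subset\cX.
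\end{equation}
\end{proposition}

\begin{proof}
A morphism $f:S\times\cC\to\cX$ is a $G$-torsor, of some type $\lambda$, with an equivariant map to $\wX$. If $f$ has degree zero, then restriction to a geometric fiber and \eqref{eq:orbit} show that $\lambda$ takes torsion values. Since $\cX\to BG$ is representable, $f$ is representable exactly when $\lambda$ is faithful. So fix a faithful $\lambda$ and put $H=H_\lambda$ and $Q=Q_\lambda$.

The algebraic space $Q$ is proper, and
\begin{equation}\label{eq:connected}
H^0(Q,\sO)=\bigoplus_{\theta\in M/\ker\lambda}H^0(\cC,\lambda(\theta))=k.
\end{equation}
Indeed, a section of a torsion line bundle on $\cC$ has a power that is a constant. As $\cC$ is reduced, the section is either zero or a trivialization.

Apply Lemma \ref{lem:torsors} to the $G$-torsor induced by $Q$. It identifies the groupoid of morphisms $f$ of type $\lambda$ with that of $G$-torsors $P\to S$ equipped with an equivariant map $P\times^HQ\to\wX$. Such a map is a morphism
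\[
\varphi:P\times Q\to\wX,\qquad\varphi(gx,q)=g\varphi(x,q),\qquad\varphi(hx,q)=\varphi(x,hq)\qquad(g\in G,\ h\in H).
\]

We claim that $f$ has degree zero if and only if $\varphi$ factors through the projection $\mathrm{pr}:P\times Q\to P$. If it does, then each geometric fiber over $S$ maps to one orbit. Conversely, suppose that $f$ has degree zero. For each geometric point $x$ of $P$, the map $\varphi(x,-)$ lands in an orbit, so it is constant by \eqref{eq:orbit} and \eqref{eq:connected}. Since $\mathrm{pr}$ is closed, $x$ has an open neighborhood $P'$ such that $P'\times Q$ maps into an affine open subset of $\wX$. Since $\mathrm{pr}_*\sO=\sO_P$ by \eqref{eq:connected}, this map factors uniquely through $P'$. The local factorizations glue, which proves the claim.

Write $\varphi=\psi\circ\mathrm{pr}$, with $\psi:P\to\wX$ uniquely determined. The two conditions on $\varphi$ become $\psi(gx)=g\psi(x)$ and $h\psi(x)=\psi(x)$. They say that $(P,\psi)$ is an $S$-point of $[\wX^H/G]$. Thus $(P,\psi)\mapsto f$ is an equivalence of groupoids, and it is the functor defined by \eqref{eq:universal}.
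\end{proof}

\subsection{Computation of $\I_\mu(\cX)$ and $\cK(\cX)$}

\subsubsection{The inertia stack}
A line bundle on $S\times B\mu_r$ is a line bundle on $S$ together with a character of $\mu_r$. So $B\mu_r$ satisfies \eqref{eq:hyp}, and $\Pic(B\mu_r)=\frac1r\ZZ/\ZZ$ with the standard character corresponding to $1/r$. The faithful types are the elements $\zeta\in\Gamma$ of order $r$, and we take $Q_\zeta=\Spec k$. Proposition \ref{prop:rigid} gives
\begin{equation}\label{eq:inertia}
\I_\mu(\cX)=\coprod_{\zeta\in\Gamma}\cX^\zeta.
\end{equation}
The involution is given by the identity maps $\cX^\zeta\to\cX^{-\zeta}$. We write $e_\zeta$ for the fundamental class of the summand indexed by $\zeta$.

\subsubsection{The moduli stack}
A line bundle $L$ on $S\times\cC_\br$ has a constant weight $n_j\in\{0,\dots,r_j-1\}$ along $S\times\Sigma_j$. Pullback from the coarse space is an equivalence onto the line bundles with trivial stabilizer actions \cite[Theorem 10.3]{Alp}, so $L(-\sum n_j\Sigma_j)$ descends to $S\times\PP^1$. Hence
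\[
L\cong L_S\boxtimes L',\qquad L'=p^*\sO(d)\otimes\sO\big(\textstyle\sum n_j\Sigma_j\big),
\]
for unique $L_S\in\Pic(S)$ and $d\in\ZZ$. It follows that $\cC_\br$ satisfies \eqref{eq:hyp}. Taking the $r_1r_2r_3$th power shows that $L'$ is torsion exactly when $d+\sum n_j/r_j=0$. So restriction to the three gerbes identifies
\[
\Pic(\cC_\br)_{tors}=\Big\{(w_1,w_2,w_3)\in\textstyle\bigoplus_j\frac1{r_j}\ZZ/\ZZ\ :\ w_1+w_2+w_3=0\Big\}.
\]
Moreover $p_*L'=\sO(d)$, since the order along $\Sigma_j$ of a rational function on $\PP^1$ is divisible by $r_j$. For the torsion bundle with weights $w_j$, this reads
\begin{equation}\label{eq:push}
p_*L'=\sO\big(-\fr{w_1}-\fr{w_2}-\fr{w_3}\big)=\sO\big(-\lceil\fr{w_1}+\fr{w_2}\rceil\big).
\end{equation}

A faithful type is thus a triple $(\zeta_1,\zeta_2,\zeta_3)\in\Gamma^3$ with sum zero in which $\zeta_j$ has order $r_j$. As $\br$ varies, each triple $(\zeta,\eta,-\zeta-\eta)$ occurs once. Its kernel is $\ker\zeta\cap\ker\eta$, so the associated group is the subgroup $H(\zeta,\eta)$ generated by the images of $\zeta$ and $\eta$. Proposition \ref{prop:rigid} gives
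\begin{equation}\label{eq:moduli}
\cK(\cX)=\coprod_{\zeta,\eta\in\Gamma}\cX^{H(\zeta,\eta)},
\end{equation}
with universal map \eqref{eq:universal}.

\begin{lemma}\label{lem:ev}
On the summand $\cX^H$ indexed by $(\zeta,\eta)$, the maps $ev_1$, $ev_2$ and $\overline{ev}_3$ induce the same pullbacks and pushforwards on Chow groups as the inclusions into $\cX^\zeta$, $\cX^\eta$ and $\cX^{\zeta+\eta}$.
\end{lemma}

\begin{proof}
The restriction of $Q_\lambda$ to $\Sigma_j=B\mu_{r_j}$ has type $\zeta_j$. By Lemma \ref{lem:torsors}, it differs from the torsor induced by $\zeta_j:\mu_{r_j}\to H$ by an $H$-torsor $U$ over $k$. By \eqref{eq:universal}, $ev_j$ is then the automorphism $\tau=m(-,U)$ of $\cX^H$ followed by the inclusion into $\cX^{\zeta_j}$. Since $\tau_*=(\tau^*)^{-1}$, it suffices to show that $\tau^*$ is the identity.

Write $H$ as the kernel of a product of power maps $\Gm^n\to\Gm^n$. By Kummer theory, $U$ is the fiber of this $H$-torsor over some $u\in\Gm^n(k)$. So $\tau$ and the identity are the restrictions to $u$ and to $1$ of one morphism $\cX^H\times\Gm^n\to\cX^H$. By homotopy invariance and excision, every class on $\cX^H\times\Gm^n$ is pulled back from the first factor. Its restrictions to $u$ and $1$ therefore agree.
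\end{proof}

\subsection{Computation of the stringy Chow product}

\begin{proof}[Proof of Theorem \ref{thm:product}]
By \eqref{eq:inertia}, \eqref{eq:moduli} and Lemma \ref{lem:ev}, only the Chern class in \eqref{eq:def} remains to be found. Decompose $T_\cX|_{\cX^H}=\bigoplus_\theta T_\theta$ under $H$. By \eqref{eq:universal} we have $f^*T_\cX=\bigoplus_\theta T_\theta\boxtimes\lambda(\theta)$. Flat base change and the exactness of $p_*$ give
\[
R^1\pi_*f^*T_\cX=\bigoplus_\theta T_\theta\otimes_kH^1\big(\PP^1,p_*\lambda(\theta)\big).
\]
By \eqref{eq:push}, the bundle $p_*\lambda(\theta)$ is $\sO(-2)$ if $\fr{\zeta(\theta)}+\fr{\eta(\theta)}>1$, and is $\sO$ or $\sO(-1)$ otherwise. So $R^1\pi_*f^*T_\cX$ is the sum of the $T_\theta$ for which this inequality holds. All these $\theta$ are nonzero. The subbundle $T_{\cX^H}$ has weight zero, being the pullback of the tangent bundle along the \'etale gerbe $\cX^H\to[\wX^H/(G/H)]$. Hence $T_\theta=(N_{\wX^H/\wX})_\theta$ for $\theta\ne0$, and \eqref{eq:product} follows.
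\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:field}]
The group $\Gamma$ does not depend on the field. Fixed loci, normal bundles, weight decompositions and all the operations in \eqref{eq:product} commute with pullback to $K$. So $\alpha e_\zeta\mapsto\alpha_Ke_\zeta$ is a ring homomorphism, and it induces \eqref{eq:field}. Taking $\zeta=0$ in \eqref{eq:product} shows that $A^*(\cX)$ acts on each summand by restriction. Thus \eqref{eq:field} is the direct sum over $\zeta\in\Gamma$ of the maps \eqref{eq:fieldH}.
\end{proof}

\begin{remark}\label{rem:equivariant}
Non-equivariant Chow rings would not suffice in \eqref{eq:fieldH}. Take $K/k=\CC/\RR$, and let $\Gm$ act with weights $(2,2,1)$ on $\wX=\{u^2+v^2+w^4\ne0\}\subset\AA^3$. Every fixed locus is open in a linear space, so the non-equivariant maps are all isomorphisms. The equivariant rings are quotients of $A^*(B\Gm)=\ZZ[t]$, and their degree one parts are found by excising the components of the removed hypersurface. We get $\ZZ/4$ for $\wX_\CC$ and for $\wX^{\mu_2}=\{w=0,\ u^2+v^2\ne0\}$, but $\ZZ/2$ for $\wX^{\mu_2}_\CC$. So \eqref{eq:field} has a summand $\ZZ/4\to\ZZ/2$ and is not injective.
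\end{remark}

\section{Stringy Chow rings of weighted blow-ups}

We now apply \eqref{eq:product} to a weighted blowup. In this case $\wX$ is open in a smooth $\Gm$-variety $W$, and it is easier to multiply on $W$ and restrict afterwards.

\subsection{Background on weighted blow-ups}

\subsubsection{Definitions}
Let $k$ have characteristic zero and let $X$ be a smooth variety. Let $\sI_\bullet$ be a Rees algebra on $X$, given by ideals $\sO_X=\sI_0\supset\sI_1\supset\cdots$ with $\sI_n\sI_{n'}\subset\sI_{n+n'}$. Let $i:Y=V(\sI_1)\to X$ be the inclusion of the center. We always make the first of the following assumptions from \cite{KLWX}. The second is used only in Section \ref{S:generate}.

\begin{assumption}\label{a1}
The center $Y$ is smooth. Near each point of $Y$ there are a regular sequence $x_1,\dots,x_d$ and positive integers $a_1,\dots,a_d$, the \emph{weights}, such that $\sI_\bullet$ is the smallest Rees algebra with $x_j\in\sI_{a_j}$ for all $j$.
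\end{assumption}

\begin{assumption}\label{a2}
There are ideal sheaves $J_1,\dots,J_m$ on $X$ and positive integers $b_1,\dots,b_m$ with the following property. The sequences in Assumption \ref{a1} can be chosen to consist of $m$ nonempty blocks, the $l$th of which generates $J_l$ and has weight $b_l$.
\end{assumption}

Put $\sI_n=\sO_X$ for $n<0$. The deformation to the weighted normal cone is
\[
W=\Spec_X\bigoplus_{n\in\ZZ}\sI_ns^{-n},
\]
with the $\Gm$-action given by the grading in which $\deg s=-1$. Let $E\subset W$ be defined by $s$, and let $V\subset W$ be defined by the homogeneous elements of positive degree. Inverting such an element $y$ in the Rees algebra $\bigoplus_{n\ge0}\sI_ns^{-n}$ adjoins $s=(ys)/y$. So the weighted blowup, which is the stacky Proj of the Rees algebra, is
\[
\cX=[\wX/\Gm],\qquad\wX=W\setminus V.
\]

We have $W\setminus E=X\times\Gm$, and this open set contains the preimage of $X\setminus Y$. Near a point of $Y$ the map $(x_1,\dots,x_d):X\to\AA^d$ is smooth, and with $y_j=x_js^{-a_j}$ we have
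\begin{equation}\label{eq:chart}
W=\Spec_X\sO_X[s,y_1,\dots,y_d]/(x_j-s^{a_j}y_j)_{j}.
\end{equation}
To see this, note that the displayed algebra is smooth over $k[s,y_1,\dots,y_d]$ by base change, so $s$ is a nonzerodivisor in it. It therefore embeds in its localization $\sO_X[s^{\pm1}]$, and the image is $\bigoplus\sI_ns^{-n}$.

From \eqref{eq:chart} we read off that $W$ is smooth, that $V=Y\times\AA^1$, and that $V\cap E=Y$. Locally $E=Y\times\AA^d$, with coordinates $y_j$. If $H\subset\Gm$ is a nontrivial subgroup, then $W^H\subset E$ is defined by the $y_j$ for which the character $a_j$ is nontrivial on $H$.

\subsubsection{Chow rings}
Write $A^*_{\Gm}(Y)=A^*(Y)[t]$, where $t$ is the first Chern class of the character of weight $1$. Decompose the normal bundle of $Y$ in $W$ by weight, and set
\[
N_{Y/W}=\bigoplus_{a\in\ZZ}\sN_a,\qquad\be_a=c^{\Gm}_{top}(\sN_a)\in A^*(Y)[t].
\]
The coordinate $s$ contributes a trivial line bundle $\sN_{-1}$, so $\be_{-1}=-t$. The other summands have $a>0$ and form the weighted normal bundle $N_{Y/E}=N_{V/W}|_Y$. Here $\Gamma=\QQ/\ZZ$. Let $Z\subset\Gamma$ be the finite set of nonzero elements killed by some weight, and put
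\[
P(t)=\prod_{a>0}\be_a,\qquad P_\zeta(t)=\prod_{a>0,\ a\zeta=0}\be_a,\qquad C_{\zeta,\eta}(t)=\prod_{a\in\ZZ,\ \fr{a\zeta}+\fr{a\eta}\ge1}\be_a.
\]

\begin{lemma}\label{lem:chow}\leavevmode
\begin{enumerate}
\item For $\zeta\ne0$, restriction to $Y$ identifies $A^*_{\Gm}(W^\zeta)$ with $A^*(Y)[t]$, and
\[
A^*(\cX^\zeta)=A^*(Y)[t]/(P_\zeta).
\]
This ring is zero unless $\zeta\in Z$.
\item Restriction to $W\setminus E$ and to $Y$ identifies $A^*_{\Gm}(W)$ with
\[
R=\{(\beta,q)\in A^*(X)\times A^*(Y)[t]\ :\ i^*\beta=q(0)\}.
\]
The ring $A^*(\cX)$ is the quotient of $R$ by the ideal $\{(i_*q(0),Pq):q\in A^*(Y)[t]\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of $E$, $V$ and $W^\zeta$ (for $\zeta\neq0$) is, Zariski locally on $Y$, the product of $Y$ with a representation. So pullback from $Y$ is surjective on equivariant Chow rings, by \cite[Proposition 1.9]{Ful} applied to the approximations of \cite{EG}. Restriction to the section $Y$ is a left inverse of this pullback, hence an isomorphism. Now (1) follows by excising $W^\zeta\cap V=Y$ from $W^\zeta$, since $c^{\Gm}_{top}(N_{Y/W^\zeta})=P_\zeta$.

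For (2), note that $A^*_{\Gm}(W\setminus E)=A^*(X)$. By excision, every class on $W$ is the pullback of some $\beta\in A^*(X)$ plus the pushforward of some $\gamma\in A^*_{\Gm}(E)=A^*(Y)[t]$. Its two restrictions are $(\beta,i^*\beta-t\gamma)$. This pair determines $\beta$ and $\gamma$, and such pairs make up $R$. Finally, the pushforward of $q\in A^*_{\Gm}(V)=A^*(Y)[t]$ has restrictions $(i_*q(0),Pq)$, so excising $V$ gives $A^*(\cX)$.
\end{proof}

The last statement recovers \cite[Theorem 6.4]{AO}.

\subsection{Description of the stringy Chow ring}
We represent classes on $\cX^\zeta$ by equivariant classes on $W^\zeta$. The following is the product rule of \cite[Proposition 3.2.4]{KLWX}.

\begin{proposition}\label{prop:prod}
Let $(\zeta,\eta)\ne(0,0)$, let $\alpha\in A^*_{\Gm}(W^\zeta)$ and $\beta\in A^*_{\Gm}(W^\eta)$, and put $q=\alpha|_Y\,\beta|_Y\,C_{\zeta,\eta}$. Then $\alpha e_\zeta\star\beta e_\eta=\gamma e_{\zeta+\eta}$, where $\gamma=q$ if $\zeta+\eta\ne0$, and $\gamma=(0,q)\in R$ if $\zeta+\eta=0$.
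\end{proposition}

\begin{proof}
Define $\gamma\in A^*_{\Gm}(W^{\zeta+\eta})$ by the expression in \eqref{eq:product}, with $W$ in place of $\wX$. Since $\wX\subset W$ is open, $\gamma$ represents the product. On $Y$, the product of Chern classes in \eqref{eq:product} restricts to the product of the $\be_a$ with $\fr{a\zeta}+\fr{a\eta}>1$. The normal bundle of $W^H$ in $W^{\zeta+\eta}$ restricts to the sum of the $\sN_a$ with $a\zeta=-a\eta\ne0$, that is, with $\fr{a\zeta}+\fr{a\eta}=1$. The self-intersection formula therefore gives $\gamma|_Y=q$. If $\zeta+\eta=0$, then also $\gamma|_{W\setminus E}=0$, because $W^H\subset E$. By Lemma \ref{lem:chow}, these restrictions determine $\gamma$.
\end{proof}

\subsection{Finite generation}\label{S:generate}
The group of \emph{ambient} classes is the $A^*(\cX)$-submodule $A^*_{st}(\cX)^\amb\subset A^*_{st}(\cX)$ spanned by $e_0=1$ and the $e_\zeta$ with $\zeta\in Z$. Let $D$ be the $i^*A^*(X)$-module $A^*(Y)/i^*A^*(X)$.

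\begin{proposition}\label{prop:amb}
Under Assumption \ref{a2}, the constant terms $\be_a(0)$ lie in $i^*A^*(X)$. The ambient classes form the $A^*(\cX)$-subalgebra generated by the $e_\zeta$, and
\begin{equation}\label{eq:coker}
A^*_{st}(\cX)/A^*_{st}(\cX)^\amb\cong\bigoplus_{\zeta\in Z}D/P_\zeta(0)D.
\end{equation}
\end{proposition}

\begin{proof}
For $a>0$, the map $x\mapsto xs^{-a}$ induces $\bigoplus_{b_l=a}(J_l/J_l^2)|_Y\to\sN_a^\vee$. It sends the local basis of $x_j$'s to the local basis of $y_j$'s, so it is an isomorphism. Each $V(J_l)$ is smooth near $Y$, so the self-intersection formula gives $\be_a(0)=\prod_{b_l=a}i^*[V(J_l)]$. Also $\be_{-1}(0)=0$.

By Lemma \ref{lem:chow}, the image of $R\to A^*(Y)[t]$ consists of the polynomials with constant term in $i^*A^*(X)$. It therefore contains every $C_{\zeta,\eta}$. By Proposition \ref{prop:prod} each $e_\zeta\star e_\eta$ is ambient, which proves the second claim. Taking constant terms identifies the cokernel of $R\to A^*(Y)[t]$ with $D$, and maps the ideal $(P_\zeta)$ onto $P_\zeta(0)D$. This proves \eqref{eq:coker}.
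\end{proof}

\begin{theorem}\label{thm:later}
Suppose that Assumption \ref{a2} holds and that some $b_l\ne1$. The following conditions are equivalent:
\begin{enumerate}
\item the map $i^*:A^*(X)\to A^*(Y)$ is surjective;
\item every class in $A^*_{st}(\cX)$ is ambient;
\item the $e_\zeta$ with $\zeta\in Z$ generate the $A^*(\cX)$-algebra $A^*_{st}(\cX)$.
\end{enumerate}
When they hold, lift each $\be_a$ with $\sN_a\neq0$ to $A^*(X)[t]$, keeping $\be_{-1}=-t$. Then
\begin{equation}\label{eq:presentation}
A^*_{st}(\cX)=A^*(X)[t,e_\zeta]_{\zeta\in Z}/J,
\end{equation}
where $J$ is generated by
\begin{enumerate}
\item[(i)] $t\cdot\ker i^*$ and $P(t)-P(0)+[Y]$;
\item[(ii)] $e_\zeta\cdot\ker i^*$ and $e_\zeta P_\zeta$, for $\zeta\in Z$;
\item[(iii)] $e_\zeta e_\eta-C_{\zeta,\eta}e_{\zeta+\eta}$, for $\zeta,\eta\in Z$.
\end{enumerate}
In (iii) we set $e_0=1$, and $e_\xi=0$ for $\xi\notin Z\cup\{0\}$.
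\end{theorem}

\begin{proof}
Conditions (2) and (3) are equivalent by Proposition \ref{prop:amb}. Condition (1) says that $D=0$, which implies (2) by \eqref{eq:coker}. Conversely, assume (2), choose $b_l\neq1$, and put $\zeta=1/b_l\in Z$. The class $c=P_\zeta(0)$ is a multiple of $i^*[V(J_l)]$, which has positive codimension on $Y$, so $c^n=0$ for some $n$. By \eqref{eq:coker} we get $D=cD=\dots=c^nD=0$.

Now assume (1) and put $\Lambda=A^*(X)[t]$. The map $\Lambda\to R$, $q\mapsto(q(0),i^*q)$, is surjective with kernel generated by $t\cdot\ker i^*$. By the projection formula, the ideal in Lemma \ref{lem:chow}(2) is generated by $([Y],P)$, which is the image of $P(t)-P(0)+[Y]$. Hence, as a $\Lambda$-module,
\[
A^*_{st}(\cX)=\frac{\Lambda}{(t\cdot\ker i^*,\ P(t)-P(0)+[Y])}\ \oplus\ \bigoplus_{\zeta\in Z}\frac{\Lambda}{(\ker i^*,\ P_\zeta)}\,e_\zeta.
\]
The relations (iii) hold by Proposition \ref{prop:prod}; when $\zeta+\eta=0$, the lift of $C_{\zeta,\eta}$ has the factor $\be_{-1}=-t$, so it does map to $(0,C_{\zeta,\eta})\in R$. Modulo (iii), every element of $\Lambda[e_\zeta]_{\zeta\in Z}$ is a $\Lambda$-linear combination of $1$ and the $e_\zeta$. By the direct sum above, such a combination vanishes in $A^*_{st}(\cX)$ exactly when it is a $\Lambda$-linear combination of the elements (i) and (ii). This proves \eqref{eq:presentation}.
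\end{proof}

\end{document}
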